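# The free set theorem and the chain–antichain principle do not imply Ramsey's theorem for pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cholak, Giusto, Hirst and Jockusch asked whether $\mathsf{FS}^2+\mathsf{CAC}$ implies $\mathsf{RT}^2_2$. We show that it does not. It does not imply even the stable Erdős–Moser theorem, and this remains true after adding weak König's lemma, $\mathsf{TS}^2_3$, and the free set theorem in all dimensions. The proof combines Towsner's method of collecting witnesses one block at a time with the Nešetřil–Rödl theorem. We also prove that the thin set and free set theorems are equivalent over $\mathsf{WKL}_0$ in each dimension.

## 1. Introduction

We identify $m$ with $\{0,\dots,m-1\}$. We write $A<B$ if every element of $A$ is less than every element of $B$. We consider the following principles over $\mathsf{RCA}_0$.

* $\mathsf{FS}^n$: every $f:[\mathbb N]^n\to\mathbb N$ has an infinite *free* set $H$, meaning that $f(\sigma)\notin H\setminus\sigma$ for all $\sigma\in[H]^n$.
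* $\mathsf{TS}^n$: every $f:[\mathbb N]^n\to\mathbb N$ omits some color on an infinite set. $\mathsf{TS}^n_k$ is the version with $k$ colors.
* $\mathsf{RT}^n_{<\infty,\ell}$: every finite coloring of $[\mathbb N]^n$ takes at most $\ell$ values on some infinite set.
* $\mathsf{CAC}$: every infinite partial order has an infinite chain or antichain.
* $\mathsf{EM}$: every infinite tournament has an infinite transitive subtournament.

A coloring $c$ of pairs is *stable* if $\lim_y c(x,y)$ exists for every $x$. The prefix $\mathsf S$ denotes restriction to stable instances.

A *copy* of a coloring $p$ of $[m]^2$ in $c$ is a sequence $x_0<\dots<x_{m-1}$ with $c(x_i,x_j)=p(i,j)$ for all $i<j$. For $p:[m]^2\to2$ we use two principles from [MP, LHP].

* $\mathsf{RT}^2_2(p)$: every 2-coloring of pairs has an infinite set containing no copy of $p$.
* $\mathsf{coRT}^2_2(p)$: every 2-coloring of pairs with no copy of $p$ has an infinite homogeneous set.

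### The problem and previous results

Both $\mathsf{FS}^2$ and $\mathsf{CAC}$ follow from $\mathsf{RT}^2_2$. Cholak, Giusto, Hirst and Jockusch [CGHJ, Question 7.4] asked whether together they imply it. The best previous results treat the two principles separately.

* Hirschfeldt and Shore [HS] showed that $\mathsf{CAC}$ does not imply $\mathsf{SRT}^2_2$. Towsner [T] showed that $\mathsf{CAC}+\mathsf{WKL}$ does not imply $\mathsf{STS}^2$.
* Patey [P] showed that $\mathsf{FS}^2+\mathsf{WKL}$ does not imply $\mathsf{RT}^2_2$.
* As a partial result towards the question, Liu and Patey [LP] showed that
$$\mathsf{WKL}+\mathsf{COH}+\mathsf{TS}^2_4+\forall n\exists k\,\mathsf{TS}^n_k+\forall n\,\mathsf{FS}^n$$
implies none of $\mathsf{SEM}$, $\mathsf{STS}^2_3$ and $\mathsf{SADS}$. Here $\mathsf{COH}$ (cohesiveness) and $\mathsf{SADS}$ (stable ascending/descending sequence) are consequences of $\mathsf{CAC}$.

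These separations cannot simply be combined: $\mathsf{FS}^2$ destroys Towsner's invariant, and $\mathsf{CAC}$ destroys that of Liu and Patey.

### New results

**Theorem A.** For every $k\ge2$ there are a computable stable coloring $c:[\mathbb N]^2\to k$ and an $\omega$-model $\mathcal M$ of
$$\mathsf{WKL}_0+\mathsf{CAC}+\forall p\,\mathsf{coRT}^2_2(p)+\mathsf{RT}^2_{<\infty,k}+\forall n\exists\ell\,\mathsf{RT}^n_{<\infty,\ell}+\forall n\,\mathsf{FS}^n$$
such that, on every infinite set in $\mathcal M$, the coloring $c$ contains a copy of every $\gamma:[m]^2\to k$, for every $m$. In particular, $\mathsf{STS}^2_k$, $\mathsf{SRT}^2_2$, $\mathsf{SEM}$ and every $\mathsf{RT}^2_2(p)$ fail in $\mathcal M$.

**Corollary.** $\mathsf{RCA}_0+\mathsf{FS}^2+\mathsf{CAC}\nvdash\mathsf{RT}^2_2$.

The case $k=2$ also shows that $\mathsf{TS}^2_3$ does not imply $\mathsf{EM}$. This was asked in [P]; the theorem of [LP] covers $\mathsf{TS}^2_4$.

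It is known that $\mathsf{FS}^n$ implies $\mathsf{TS}^n$ over $\mathsf{RCA}_0$ [CGHJ]. Liu and Patey remark that non-implication proofs for thin sets "empirically" carry over to free sets. To my knowledge, no converse implication was known.

**Theorem B.** For each $n\ge2$, $\mathsf{WKL}_0\vdash\mathsf{TS}^n\leftrightarrow\mathsf{FS}^n$.

I do not know whether $\mathsf{WKL}_0$ can be replaced by $\mathsf{RCA}_0$ in Theorem B.

### Method and cited tools

The key idea of [T] is to meet a requirement in several steps. At each step, the witnesses for *all* branches of a finitely branching search are put into one block. All members of a block are colored alike, and the colors assigned to earlier blocks may change at each step.

Our invariant is a static form of this idea. The new difficulty is that a thin set may use only boundedly many colors, however many steps a requirement takes. We run a much longer sequence of steps, and use structural Ramsey theory to extract a run that uses few colors.

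We also use the compactness argument of Seetapun [SS], the cohesive decomposition of [CJS], and Wang's induction on dimension [W].

Fix $k\ge2$. A *pattern* on $m$ vertices is a map $\gamma:[m]^2\to k$. We cite two results.

**Hyperimmune-free basis theorem** [JS]. Every nonempty $\Pi^0_1(Z)$ subset of Cantor space has a member $Y$ such that every $Z\oplus Y$-computable function is bounded by a $Z$-computable function.

**Nešetřil–Rödl theorem** [NR, AH]. For all patterns $\alpha,\delta$ and every $q$, there is a pattern $\Gamma$ such that every $q$-coloring of the copies of $\alpha$ in $\Gamma$ is constant on those lying inside some copy of $\delta$.

Iterating over the finitely many $\alpha$ occurring in $\delta$ gives the form we need.

**(NR)** For every $\delta$ and $q$, there is a pattern $\Gamma$ with the following property. For every $q$-coloring of the subsets of its vertex set, there is a copy of $\delta$ in which the color of a subset depends only on the pattern it induces.

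## 2. Good sets

A *block* is a nonempty finite set, given by its canonical index. It is *above $t$* if its minimum exceeds $t$. A family of blocks is *unbounded* if it has a member above every $t$.

Given $c:[\mathbb N]^2\to k$, blocks $B_0<\dots<B_{m-1}$ *realize* $\gamma$ if
$$c(x,y)=\gamma(i,j)\qquad\text{whenever } i<j,\ x\in B_i,\ y\in B_j.$$
Replacing each block by a nonempty subset preserves this property.

**Definition.** A set $Z$ is *good* if every unbounded $Z$-c.e. family of blocks contains a realization of every pattern.

Goodness is closed downward under Turing reducibility. The next lemma is essentially Towsner's priority construction; a similar one appears in [MP].

**Lemma 1.** There is a computable stable $c$ for which $\emptyset$ is good.

*Proof.* List as requirements all pairs $(W,\gamma)$, where $W$ is a c.e. family of blocks and $\gamma$ is a pattern. Every number carries a label, initially $0$. At the start of stage $s$, let $c(x,s)$ be the current label of $x$, for each $x<s$.

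Suppose requirement $e$ is $(W,\gamma)$, where $\gamma$ has $m$ vertices. It keeps a list $B_0<\dots<B_{i-1}$, initially empty. It requires attention at stage $s$ if $i<m$ and $W$ has enumerated a block $B\subseteq[0,s]$ that is above $e$ and above every earlier stage at which a requirement of index at most $e$ acted.

The least requirement requiring attention acts. It appends $B_i=B$ to its list and empties the lists of all later requirements. If $i+1<m$, it also gives every element of $B_u$ the label $\gamma(u,i+1)$, for each $u\le i$.

By induction, each requirement acts finitely often. Only requirements $e<x$ can relabel $x$, so $c$ is stable.

Once all earlier requirements have stopped acting, no other requirement relabels the blocks on the list of $e$. Each new block lies above the stage of the previous action of $e$, so the list realizes an initial part of $\gamma$. If $W$ is unbounded, the list eventually has length $m$. ∎

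Fix this coloring $c$.

**Lemma 2.** If $Z$ is good, every nonempty $\Pi^0_1(Z)$ subset of Cantor space has a member $Y$ with $Z\oplus Y$ good.

*Proof.* Take $Y$ from the hyperimmune-free basis theorem. Let $W$ be an unbounded $Z\oplus Y$-c.e. family of blocks. There is a $Z$-computable function $b$ such that each interval $(t,b(t)]$ includes a member of $W$. These intervals form an unbounded $Z$-c.e. family, which contains a realization of every pattern. Hence so does $W$. ∎

We use the following convention. Suppose $Z$ is fixed and $W$ is an oracle enumeration of blocks. For finite $F\neq\emptyset$, let $W(F)$ consist of the blocks contained in $[0,\max F]$ that are enumerated from $Z\oplus F$ with time and use at most $\max F$. Put $W(\emptyset)=\emptyset$.

The finite set $W(F)$ is uniformly $Z$-computable and grows under end-extension of $F$. For infinite $G$, the family $W^{Z\oplus G}$ is the union of the $W(F)$ over the finite initial segments $F$ of $G$.

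**Lemma 3.** Let $X_0\supseteq X_1\supseteq\cdots$ be infinite sets with each $Z\oplus X_i$ good. There is an infinite $G\subseteq X_0$ such that $Z\oplus G$ is good and every $G\setminus X_i$ is finite.

*Proof.* Build $G$ by finite end-extensions. At step $i$, add only elements of $X_i$, and consider the $i$th pair $(W,\gamma)$.

Suppose there are an extension $F$ and a number $t$ such that no further extension $F'$ of $F$ by elements of $X_i$ has a block above $t$ in $W(F')$. Then pass to $F$. This ensures that $W^{Z\oplus G}$ is not unbounded.

Otherwise, $Z\oplus X_i$ computes a chain of extensions along which $W$ enumerates an unbounded family. By goodness, $W(F)$ contains a realization of $\gamma$ for some $F$ in the chain. Pass to this $F$.

In either case, finish the step by adding one more element of $X_i$. ∎

Let $\mathrm{Arb}(n,\ell)$ be the following statement.

> For every good $Z$, every infinite $X\le_T Z$, and every finite coloring $f$ of $[X]^n$, of arbitrary complexity, there is an infinite $G\subseteq X$ such that $Z\oplus G$ is good and $|f([G]^n)|\le\ell$.

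Let $\mathrm{Comp}(n,\ell)$ be its restriction to colorings $f\le_T Z$. Clearly $\mathrm{Comp}(1,1)$ holds.

**Lemma 4.** $\mathrm{Arb}(n,\ell)$ implies $\mathrm{Comp}(n+1,\ell)$.

*Proof.* Let $f\le_T Z$ be a finite coloring of $[X]^{n+1}$. Enumerate $[X]^n$ as $\sigma_0,\sigma_1,\dots$. Choose decreasing infinite $Z$-computable sets $X_s\subseteq X$ such that $\sigma_s<X_s$ and $f(\sigma_s\cup\{y\})$ is constant for $y\in X_s$.

Lemma 3 gives an infinite $C\subseteq X$ such that $Z\oplus C$ is good and
$$g(\sigma)=\lim_{y\in C}f(\sigma\cup\{y\})$$
always exists. Apply $\mathrm{Arb}(n,\ell)$ to $g$ over $Z\oplus C$. We obtain $G\subseteq C$ such that $L=g([G]^n)$ has at most $\ell$ elements.

Choose successive elements of $G$ so that all new $(n+1)$-subsets have their $f$-colors in $L$. This search always succeeds and is computable from $Z\oplus G$. ∎

## 3. One block at a time

Fix a good $Z$, an infinite $X_0\le_T Z$, a finite set $K$, and an arbitrary $f:[X_0]^n\to K$. A *reservoir* is an infinite $X\subseteq X_0$ with $Z\oplus X$ good.

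Call $L\subseteq K$ *successful* if $f([G]^n)\subseteq L$ for some reservoir $G$. Call $L$ *admissible* if it satisfies the following two conditions.

* **(A1)** For every finite $F\subseteq X_0$ and all sufficiently large $t$, each $n$-subset of $F\cup(X_0\setminus[0,t])$ that meets both parts has its color in $L$.
* **(A2)** If $n=1$, every reservoir contains a point with color in $L$.

For $n=1$, condition (A1) is vacuous.

The next lemma replaces the noneffective coloring $f$ by an effective sequence of finite guesses $f_z$. The guesses need not agree with $f$ or with each other.

**Lemma 5.** Assume $\mathrm{Comp}(i,\ell)$ for $1\le i\le n$. Let $\mathcal L$ be a family of admissible sets, none of which is successful. Then there are a reservoir $X$ and a pattern $\gamma$, on $m$ vertices say, with the following property.

For every computable $M:\mathbb N\to\mathbb N\setminus\{0\}$, there are $Z\oplus X$-computable sequences of

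* numbers $t_0<t_1<\cdots$, defining intervals $B_z=(t_z,t_{z+1}]$,
* colorings $f_z:[X\cap[0,t_z]]^n\to K$,
* families $\mathcal R_z$ of nonempty subsets of $X\cap B_z$,

such that (L1) and (L2) hold.

**(L1)** Given colorings $g_i:[X\cap B_z]^i\to M(t_z)$ for $1\le i\le n$, there is $P\in\mathcal R_z$ with $|g_i([P]^i)|\le\ell$ for all $i$.

**(L2)** There are no $L\in\mathcal L$, indices $z_0<\dots<z_m$, and sets $P_i\in\mathcal R_{z_i}$ for $i<m$, such that $B_{z_0},\dots,B_{z_{m-1}}$ realize $\gamma$ and
$$f_{z_j}([P_0\cup\dots\cup P_{j-1}]^n)\subseteq L\qquad(1\le j\le m).$$

Suppose in addition that $n=1$ and $f(x)=\lim_{y\in X_0}e(x,y)$ for a given $e\le_T Z$. Then we can also arrange:

**(L3)** $e(x,y)=f_z(x)$ whenever $x\in X\cap[0,t_z]$ and $y\in P\in\mathcal R_z$.

*Proof.* **Step 1: a failing requirement for each $L\in\mathcal L$.**

An *$L$-condition* is a pair $(F,X)$ such that $F\subseteq X_0$ is finite, $X>F$ is a reservoir, and every $n$-subset of $F\cup X$ that meets $F$ has its color in $L$. A condition $(F',X')$ *extends* it if $F\subseteq F'\subseteq F\cup X$ and $X'\subseteq X$. By (A1), we have:

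$(*)$ If $E\subseteq X$ is finite, $f([E]^n)\subseteq L$, and $Y\subseteq X$ is a reservoir, then $(F\cup E,\,Y\setminus[0,s])$ is an extension of $(F,X)$ for all large $s$.

By $(*)$ and (A2), every condition has an extension with a larger finite part.

Say that $(F,X)$ *wins* $(W,\gamma)$ if one of the following holds:

* $W(F)$ contains a realization of $\gamma$;
* for some $t$, no extension $(F',X')$ has a block above $t$ in $W(F')$.

Let $X$ be any reservoir. Suppose that for every $(W,\gamma)$ the winning conditions were dense below $(\emptyset,X)$. A descending sequence meeting these dense sets, with growing finite parts, would produce an infinite $G$ with $f([G]^n)\subseteq L$ and $Z\oplus G$ good. But $L$ is not successful.

Hence there are a pair $(W_L,\gamma_L)$ and an extension $(F_L,X')$ of $(\emptyset,X)$ such that no extension of $(F_L,X')$ wins $(W_L,\gamma_L)$.

Do this for each $L\in\mathcal L$ in turn, shrinking the reservoir each time. Let $X$ be the final reservoir, and let $\gamma$ contain a copy of every $\gamma_L$. By $(*)$, the following hold whenever $L\in\mathcal L$, $E\subseteq X$ is finite, and $f([E]^n)\subseteq L$.

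1. $W_L(F_L\cup E)$ contains no realization of $\gamma$.
2. For every reservoir $Y\subseteq X$ and every $t$, there is a finite $E'\subseteq Y$ with $E<E'$ such that $W_L(F_L\cup E\cup E')$ contains a block above $t$.

**Step 2: the construction.**

Choose $t_0$ above all the $F_L$. Suppose $t_z$ is given, and consider a candidate for $f_z$. Call $(L,E)$ *legal at $z$* if
$$L\in\mathcal L,\qquad E\subseteq X\cap[0,t_z],\qquad f_z([E]^n)\subseteq L.$$

Call a nonempty finite $P\subseteq X\setminus[0,t_z]$ *rich* if, for every legal $(L,E)$, there is $E'\subseteq P$ such that $W_L(F_L\cup E\cup E')$ contains a block above $t_z$. If $e$ is given, also require that $P$ satisfy the equations in (L3).

Search for $f_z$ and $t_{z+1}>t_z$ such that:

* **(a)** for no legal $(L,E)$ does $W_L(F_L\cup E)$ contain a realization of $\gamma$;
* **(b)** (L1) holds when $\mathcal R_z$ is the family of rich subsets of $X\cap B_z$.

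Both conditions are decidable from $Z\oplus X$. To see that the search halts, take $f_z$ to be the restriction of $f$. Then (a) holds by (1).

Suppose (b) fails for every $t_{z+1}$. Consider the tuples $g=(g_1,\dots,g_n)$ of colorings
$$g_i:[X\setminus[0,t_z]]^i\to M(t_z)$$
such that, on every rich set, some $g_i$ takes more than $\ell$ values. They form a $\Pi^0_1(Z\oplus X)$ class, which is nonempty by compactness. By Lemma 2, it has a member $g$ with $Z\oplus X\oplus g$ good.

Apply $\mathrm{Comp}(i,\ell)$ successively for $i=1,\dots,n$. We obtain a reservoir $Y\subseteq X\setminus[0,t_z]$ on which each $g_i$ takes at most $\ell$ values. If $e$ is given, delete finitely many elements of $Y$ so that $e(x,y)=f(x)$ for all $x\in X\cap[0,t_z]$ and $y\in Y$.

Now apply (2) to each of the finitely many legal pairs, with $t=t_z$. The union of the resulting sets $E'$, together with one point of $Y$, is a rich subset of $Y$. This contradicts the choice of $g$.

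Thus the search halts at every step. Properties (L1) and (L3) hold by construction.

**Step 3: verification of (L2).**

Suppose that objects as in (L2) exist. We construct sets $E_j\subseteq P_0\cup\dots\cup P_{j-1}$ with $(L,E_j)$ legal at $z_j$, starting from $E_0=\emptyset$.

Given $E_j$ with $j<m$, richness of $P_j$ yields $E'\subseteq P_j$ such that $W_L(F_L\cup E_j\cup E')$ contains a block $D_j$ above $t_{z_j}$. By our convention on $W_L$, we have $D_j\subseteq B_{z_j}$. Put $E_{j+1}=E_j\cup E'$. The displayed hypothesis in (L2) makes $(L,E_{j+1})$ legal at $z_{j+1}$.

Finally, $W_L(F_L\cup E_m)$ contains $D_0,\dots,D_{m-1}$, which realize $\gamma$. This contradicts (a) at step $z_m$. ∎

## 4. Colorings of points and pairs

**Proposition 6.**

**(a)** $\mathrm{Arb}(1,k)$ holds.

**(b)** Let $Z$ be good and let $e\le_T Z$ be a finite coloring of $[\mathbb N]^2$. There are an infinite $H$ with $Z\oplus H$ good and a map $\kappa$ from $k$ to the colors of $e$ such that:

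* $e([H]^2)\subseteq\operatorname{ran}\kappa$;
* $e$ contains a copy of $\kappa\circ\gamma$ for every pattern $\gamma$.

*Proof.* We prove both parts together. In (a), we are given $Z$, $X_0$, and a finite coloring $f$ of $X_0$.

In (b), argue as in Lemma 4 to obtain an infinite $X_0$ such that $Z\oplus X_0$ is good and $f(x)=\lim_{y\in X_0}e(x,y)$ always exists. Replace $Z$ by $Z\oplus X_0$.

In both cases, choose a reservoir $X'$ minimizing $|f(X')|$. Replace $(Z,X_0)$ by $(Z\oplus X',X')$, and put $K=f(X')$. Every reservoir now contains all colors of $K$. Hence every nonempty subset of $K$ is admissible.

In (a), call every map $\kappa:k\to K$ *eligible*. In (b), call $\kappa$ eligible if $e$ contains a copy of $\kappa\circ\gamma$ for every pattern $\gamma$. Let $\mathcal L$ be the family of ranges of eligible maps.

It suffices to show that some member of $\mathcal L$ is successful. This gives (a) directly, and it gives (b) after thinning as in Lemma 4.

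Suppose none is successful. Apply Lemma 5 with $n=\ell=1$ to obtain $X$ and a pattern $\gamma$ on $m$ vertices. Choose a pattern $\delta$ on more than $m$ vertices whose first $m$ vertices induce $\gamma$.

In case (b), enlarge $\delta$ so that $e$ contains no copy of $\kappa\circ\delta$ for any ineligible $\kappa$. This is possible because there are only finitely many maps $\kappa$.

Apply (NR) to $\delta$ and $|K|$ to obtain $\Gamma$, on $N$ vertices. Take the sequences of Lemma 5 for the constant function $M=|K|^N$. Since $Z\oplus X$ is good, some intervals $B_{z_0}<\dots<B_{z_{N-1}}$ realize $\Gamma$.

By (L1), for each $i<N$ there is $P_i\in\mathcal R_{z_i}$ on which the map
$$x\longmapsto (f_{z_j}(x))_{i<j<N}$$
is constant. For $i<j$, let $\bar e(i,j)$ be the value of $f_{z_j}$ on $P_i$.

By (NR), there is a copy of $\delta$ in $\Gamma$ on which $\bar e=\kappa\circ\Gamma$ for some $\kappa:k\to K$. This $\kappa$ is eligible. Indeed, in case (b), choose one point from each $P_i$ with $i$ in the copy. By (L3), these points form a copy of $\kappa\circ\delta$ in $e$.

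The first $m+1$ vertices of the copy, with $L=\operatorname{ran}\kappa$, now contradict (L2). ∎

## 5. Higher dimensions

**Proposition 7.** For every $n\ge1$ there is an $\ell$ such that $\mathrm{Arb}(n,\ell)$ holds.

*Proof.* The case $n=1$ is Proposition 6. Let $n\ge2$, and fix $\ell$ such that $\mathrm{Arb}(i,\ell)$ holds for $1\le i<n$. By Lemma 4, $\mathrm{Comp}(i,\ell)$ holds for $1\le i\le n$.

Let $p$ be the number of patterns on at most $n+1$ vertices. We prove $\mathrm{Arb}(n,\ell')$ for
$$\ell'=(n-1)\ell^2+p(n\ell)^n.$$
Let $Z$, $X_0$ and $f:[X_0]^n\to K$ be given.

**Step 1: obtaining admissible sets.**

Enumerate the subsets of $X_0$ with between $1$ and $n-1$ elements as $\sigma_1,\sigma_2,\dots$. By the induction hypothesis, choose infinite sets $X_0\supseteq X_1\supseteq\cdots$ such that $\sigma_s<X_s$, the join $Z\oplus X_1\oplus\dots\oplus X_s$ is good, and
$$L(\sigma_s)=\{f(\sigma_s\cup\tau):\tau\in[X_s]^{n-|\sigma_s|}\}$$
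has at most $\ell$ elements. Lemma 3 gives a reservoir almost contained in every $X_s$.

Inside this reservoir, apply $\mathrm{Arb}(i,\ell)$ to the coloring $\sigma\mapsto L(\sigma)$ of $i$-sets, successively for $1\le i<n$. We obtain a reservoir $X'$ such that
$$L^*=\bigcup\{L(\sigma):\sigma\subseteq X',\ 0<|\sigma|<n\}$$
has at most $(n-1)\ell^2$ elements.

Replace $(Z,X_0)$ by $(Z\oplus X',X')$. Every member of
$$\mathcal L=\{L:L^*\subseteq L\subseteq K,\ |L|\le\ell'\}$$
is now admissible. Suppose for a contradiction that none is successful.

Take $X$, $\gamma$ and $m$ from Lemma 5. Let $\delta$ be $\gamma$ followed by one more vertex. Apply (NR) to $\delta$ and $2^{|K|}$ to obtain $\Gamma$, on $N$ vertices. Take the sequences of Lemma 5 for
$$M(t)=2^{\,|K|\,N\,2^{t+1}(N+1)^n}.$$
By goodness, choose intervals $B_{z_0}<\dots<B_{z_{N-1}}$ realizing $\Gamma$.

**Step 2: choosing rich sets.**

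We choose $P_i\in\mathcal R_{z_i}$ by downward induction on $i$.

Let $j<N$, and let $u=(u_1,\dots,u_r)$ be a nondecreasing sequence of indices below $j$ whose sets $P_{u_h}$ have been chosen. For $\sigma\subseteq X\cap[0,t_{z_{u_1}}]$ with $|\sigma|+r=n$, put
$$C_j(\sigma;u)=\{f_{z_j}(\sigma\cup\{y_1,\dots,y_r\}) : y_1<\dots<y_r,\ y_h\in P_{u_h}\}.$$
For empty $u$ and $\sigma\in[X\cap[0,t_{z_j}]]^n$, put $C_j(\sigma;u)=\{f_{z_j}(\sigma)\}$.

Suppose $P_{i+1},\dots,P_{N-1}$ have been chosen. For $1\le a\le n$, color each $\tau\in[X\cap B_{z_i}]^a$ by the table of all sets $C_j(\sigma\cup\tau;u)$, where

* $i<j<N$ and $\sigma\subseteq X\cap[0,t_{z_i}]$;
* $u$ is a nondecreasing sequence of indices strictly between $i$ and $j$;
* $|\sigma|+a+|u|=n$.

Each table has at most $N2^{t_{z_i}+1}(N+1)^n$ entries, and each entry is a subset of $K$. So there are at most $M(t_{z_i})$ tables. By (L1), choose $P_i\in\mathcal R_{z_i}$ on which at most $\ell$ tables occur for each $a$.

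We claim that $|C_j(\sigma;u)|\le\ell^{|u|}$. This is clear for empty $u$. Otherwise, write $u$ as $a\geq1$ copies of an index $i$ followed by a sequence $u'$ of larger indices. Then
$$C_j(\sigma;u)=\bigcup_{\tau\in[P_i]^a}C_j(\sigma\cup\tau;u').$$
At most $\ell$ distinct sets occur in this union. The claim follows by induction on $|u|$.

**Step 3: extracting a run with few colors.**

For $S\subseteq N$ with $2\le|S|\le n+1$ and $j=\max S$, put
$$D(S)=f_{z_j}\Big(\Big[\bigcup_{i\in S\setminus\{j\}}P_i\Big]^n\Big).$$
This is a union of at most $n^n$ sets $C_j(\emptyset;u)$. Hence $|D(S)|\le(n\ell)^n$. For all other $S$, put $D(S)=\emptyset$.

By (NR), there is a copy $i_0<\dots<i_m$ of $\delta$ on which $D(S)$ depends only on the pattern induced by $S$. Let $L$ be the union of $L^*$ and all the sets $D(S)$ with $S$ inside this copy. Then $|L|\le\ell'$, so $L\in\mathcal L$.

An $n$-set meets at most $n$ of the sets $P_i$. Therefore
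$$f_{z_{i_j}}([P_{i_0}\cup\dots\cup P_{i_{j-1}}]^n)\subseteq L\qquad(1\le j\le m).$$
This contradicts (L2). ∎

## 6. From thin sets to free sets

This section proves Theorem B and is independent of Sections 2–5. Fix $n\ge2$, and argue in $\mathsf{WKL}_0+\mathsf{TS}^n$. Note that $\mathsf{TS}^n$ applies to colorings of $[X]^d$ for any infinite $X$ and any $1\le d\le n$.

We will again find blocks whose members all behave alike. One more application of $\mathsf{TS}^n$ then selects a free transversal.

Let $\mathrm{tow}(0)=1$ and $\mathrm{tow}(i+1)=2^{\mathrm{tow}(i)}$. For $a\in\mathbb Z$ with $j^2+a\ge0$, put
$$T_j(a)=\mathrm{tow}(j^2+a).$$
For fixed $a,b\in\mathbb Z$ and all large $j$,
$$T_j(a+1)=2^{T_j(a)}\ge2T_j(a)^2,\qquad T_{j-1}(a)\le T_j(b).$$

A sequence $(R_j)$ of nonempty finite sets is *moderate* if, for some $a$, we have $|R_j|\le T_j(a)$ for all large $j$. In that case, for each fixed $b$ and all large $j$,
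$$8(j+1)^2\prod_{h<j}|R_h|\le T_{j-1}(a+1)\le T_j(b).\tag{G}$$

We need Erdős's random coloring bound [E].

**Lemma 8.** For $r,q\ge1$, there is $\chi:[r]^2\to q$ that takes all $q$ values on every subset of size $m=2q\lceil\log_2(qr)\rceil+2$.

*Proof.* The proportion of colorings that fail is at most
$$q\,r^m(1-1/q)^{m(m-1)/2}\le\big(qr\,e^{-(m-1)/(2q)}\big)^m<1.\qquad∎$$

**Lemma 9.** Let $1\le d<n$, let $X$ be infinite, and let $(R_j)$ be moderate. Suppose $\pi_j(\tau)\in R_j$ is given for all $\tau\in[X]^d$ and $j<\min\tau$. For each $b\in\mathbb Z$, there are an infinite $H\subseteq X$ and a sequence of sets $S_j\subseteq R_j$ such that:

* $\pi_j(\tau)\in S_j$ whenever $\tau\in[H]^d$ and $j<\min\tau$;
* $|S_j|\le T_j(b)$ for all large $j$.

*Proof.* For infinite $Y\subseteq X$ and $\sigma\in[Y]^{d-1}$, define the *fiber*
$$\Phi_j^Y(\sigma)=\{\pi_j(\sigma\cup\{y\}):y\in Y,\ \sigma<\{y\},\ j<\min(\sigma\cup\{y\})\}.$$
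Say that $Y$ has *width $a$* if there is $j_0$ such that $|\Phi^Y_j(\sigma)|\le T_j(a)^2$ for all $j\ge j_0$ and all $\sigma$. Since $(R_j)$ is moderate, $X$ has some width.

*Claim.* If $Y$ has width $a$, then some infinite subset of $Y$ has width $a-1$.

Put $r_j=\min(|R_j|,T_j(a)^2)$ for $j\ge j_0$, and $r_j=|R_j|$ otherwise. Number the elements of each fiber in order of first appearance as $y$ increases. Let $\nu_j(\sigma,y)<r_j$ be the number assigned to $\pi_j(\sigma\cup\{y\})$. Let $\chi_j:[r_j]^2\to j+1$ be the first coloring satisfying Lemma 8.

For $\sigma<\{y\}<\{y'\}$ in $Y$, color $\sigma\cup\{y,y'\}$ by
$$\chi_j(\{\nu_j(\sigma,y),\nu_j(\sigma,y')\}),$$
where $j<\min(\sigma\cup\{y\})$ is least such that the two numbers differ. If there is no such $j$, use color $0$. Since $d+1\le n$, some infinite $Y'\subseteq Y$ omits a color $i$.

Fix a large $j\ge i$ and $\sigma\in[Y']^{d-1}$. Partition the elements $y$ that contribute to $\Phi_j^{Y'}(\sigma)$ according to the sequence $(\nu_h(\sigma,y))_{h<j}$. There are at most $\prod_{h<j}|R_h|$ classes.

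Within one class, the values $\nu_j(\sigma,y)$ form a set on which $\chi_j$ omits $i$. Their number is therefore less than
$$2(j+1)\lceil\log_2((j+1)r_j)\rceil+2\le8(j+1)^2T_j(a-1).$$
By (G), $|\Phi_j^{Y'}(\sigma)|\le T_j(a-1)^2$ for all large $j$, with a threshold independent of $\sigma$. This proves the claim.

Apply the claim finitely often to obtain $Y$ of width $b-2$. There is then $j_1$ such that all fibers with $j\ge j_1$ have size at most $T_j(b-1)$.

Let $R'_j$ be the family of all subsets of $R_j$ if $j<j_1$, and of all subsets of size at most $T_j(b-1)$ if $j\ge j_1$. By weak König's lemma, we can choose simultaneously sets
$$S_j(\sigma)\in R'_j\quad\text{with}\quad\Phi_j^Y(\sigma)\subseteq S_j(\sigma).$$
Indeed, each choice ranges over a given finite set, and any finitely many of the constraints $\pi_j(\sigma\cup\{y\})\in S_j(\sigma)$ can be met.

If $d=1$, we are done. If $d>1$, the sequence $(R'_j)$ is moderate, so by induction on $d$ we may apply the lemma to $\sigma\mapsto S_j(\sigma)$ with bound $b-1$. We obtain an infinite $H\subseteq Y$ and families $S'_j\subseteq R'_j$. Put $S_j=\bigcup S'_j$. For large $j$,
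$$|S_j|\le T_j(b-1)^2\le T_j(b).\qquad∎$$

### Proof of Theorem B

By [CGHJ], it suffices to derive $\mathsf{FS}^n$. Let $f:[\mathbb N]^n\to\mathbb N$. Partition $\mathbb N$ into consecutive intervals $I_j=[p_j,p_{j+1})$ with $|I_j|=T_j(0)$. For each fixed $b$ and all large $j$,
$$p_j2^{p_j}\le T_{j-1}(2)\le T_j(b).$$

Start with $H=\mathbb N$ and $J_j=I_j$. In rounds $d=1,\dots,n$, we shrink $H$ and the sets $J_j$. After round $d$, the set $H$ is infinite, $|J_j|\ge T_j(-d)$ for $j\in H$, and the following hold for all $j_1<\dots<j_d$ in $H$.

**$(U_d)$** If $\sigma\subseteq[0,p_{j_1})$ and $|\sigma|=n-d$, then
$$\min\big(f(\sigma\cup\{x_1,\dots,x_d\}),\,p_{j_1}\big)$$
is independent of the choice of $x_i\in J_{j_i}$.

**$(V_d)$** If $\sigma\subseteq[0,p_{j_1})$ and $|\sigma|=n-d+1$, then
$$f(\sigma\cup\{x_2,\dots,x_d\})\notin J_{j_1}$$
for all choices of $x_i\in J_{j_i}$.

Both properties survive further shrinking.

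**Round $d$.** Let $R_j$ be the set of functions from the $(n-d+1)$-subsets of $[0,p_{j+1})$ to $[0,p_{j+1}]$. We have $|R_j|\le T_j(2)$ for large $j$, so $(R_j)$ is moderate.

For $j_2<\dots<j_d$ in $H$ and $j<j_2$, define $\pi_j(\{j_2,\dots,j_d\})\in R_j$ to be the function
$$\rho\longmapsto\min\big(f(\rho\cup\{x_2,\dots,x_d\}),\,p_{j+1}\big),\qquad x_i\in J_{j_i}.$$

If $d=1$, there are no $x_i$, and this formula gives a single function for each $j$. Let $S_j$ be its singleton.

If $d>1$, the function does not depend on the $x_i$, by $(U_{d-1})$ and $p_{j+1}\le p_{j_2}$. Use Lemma 9 in dimension $d-1$ to shrink $H$ and obtain sets $S_j$ containing all these functions, with $|S_j|\le T_j(-d-2)$ for large $j$. This bound also holds when $d=1$.

Delete from $J_j$ all values $s(\sigma)$, where $s\in S_j$ and $\sigma$ is an $(n-d+1)$-subset of $[0,p_j)$. This secures $(V_d)$. For large $j$, it deletes at most $|S_j|2^{p_j}\le T_j(-d)$ points.

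Partition the remaining $x\in J_j$ according to the table of values
$$\min(s(\sigma\cup\{x\}),p_j),\qquad s\in S_j,\quad\sigma\in[[0,p_j)]^{n-d}.$$
For large $j$, the number of tables is at most
$$(p_j+1)^{|S_j|2^{p_j}}\le2^{T_j(-d-2)^2}\le T_j(-d).$$

Before the round, $|J_j|\ge T_j(-d+1)\ge2T_j(-d)^2$ for large $j\in H$. So some class has at least $T_j(-d)$ elements. Replace $J_j$ by the first such class, and discard the finitely many small $j$ from $H$. This secures $(U_d)$ and completes the round.

**The free set.** After round $n$, discard finitely many indices so that $|J_j|\ge j$ for all $j\in H$. List the first $j$ elements of $J_j$ as $w_j^0<\dots<w_j^{j-1}$.

For $j_1<\dots<j_n$ in $H$, property $(U_n)$ says that
$$v=\min(f(\{x_1,\dots,x_n\}),p_{j_1})$$
is independent of the choice of $x_i\in J_{j_i}$. Put $g(j_1,\dots,j_n)=t$ if $v=w_j^t$ for some $j\in H$ with $t<j<j_1$. Otherwise put $g(j_1,\dots,j_n)=0$.

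By $\mathsf{TS}^n$, the coloring $g$ omits some color $t$ on an infinite $H'\subseteq H$. We claim that
$$G=\{w_j^t:j\in H',\ j>t\}$$
is free for $f$.

Suppose that $f(\{w^t_{j_1},\dots,w^t_{j_n}\})=w_j^t$, where all these points lie in $G$, $j_1<\dots<j_n$, and $j\notin\{j_1,\dots,j_n\}$.

* If $j<j_1$, then $g(j_1,\dots,j_n)=t$, contrary to the choice of $H'$.
* If $j>j_1$, then exactly $d-1$ of the $j_i$ exceed $j$, for some $1\le d\le n$. This contradicts $(V_d)$.

So $G$ is free.

For fixed $n$, the parameters $a,b,d$ used above are standard. The proof therefore makes a fixed finite number of appeals to $\mathsf{TS}^n$ and weak König's lemma. A bound $r$ on a fiber is read as the $\Pi^0_1$ statement that it has no $r+1$ distinct values. All remaining constructions are computable from the given sets, and all estimates concern finite sets and primitive recursive functions. Hence the argument goes through in $\mathsf{WKL}_0+\mathsf{TS}^n$. ∎

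## 7. Proof of Theorem A

By Proposition 7 and Lemma 4, choose $\ell_n$ such that $\mathrm{Comp}(n,\ell_n)$ holds for each $n$. Starting from Lemma 1, build good sets
$$\emptyset=Z_0\le_T Z_1\le_T\cdots.$$
By dovetailing, arrange that each of the following objects, if computable from some $Z_s$, has a solution computable from a later $Z_{s'}$:

* an infinite binary tree, with a path given by Lemma 2;
* a finite coloring of pairs, with a set $H$ given by Proposition 6(b);
* a finite coloring of $n$-sets, with a set given by $\mathrm{Comp}(n,\ell_n)$.

Let $\mathcal M=\{A:\exists s\ A\le_T Z_s\}$. This is a Turing ideal consisting of good sets. It satisfies $\mathsf{WKL}_0$, $\mathsf{RT}^2_{<\infty,k}$, and $\mathsf{RT}^n_{<\infty,\ell_n}$ for every $n$.

**Free sets.** Given $f:[\mathbb N]^n\to\mathbb N$ in $\mathcal M$, the coloring $\min(f,\ell_n)$ omits one of its $\ell_n+1$ possible values on an infinite set in $\mathcal M$. Then $f$ omits that value too. So $\mathcal M$ satisfies every $\mathsf{TS}^n$. By Theorem B it satisfies $\mathsf{FS}^n$ for all $n\ge2$, and hence also $\mathsf{FS}^1$.

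**Forbidden patterns and $\mathsf{CAC}$.** Let $e\in\mathcal M$ be a finite coloring of pairs, and take $H\in\mathcal M$ and $\kappa$ as in Proposition 6(b). If $\kappa$ is constant, then $H$ is homogeneous. Otherwise there are two colors $a\ne b$ such that $e$ contains a copy of every finite $\{a,b\}$-valued coloring of pairs. This gives $\mathsf{coRT}^2_2(p)$ for every $p$.

Given a partial order $\prec$, color each pair $x<y$ according to whether $x\prec y$, $y\prec x$, or the two are incomparable. The first two colors are transitive. Among any two distinct colors, one is therefore transitive; call it $a$ and the other $b$. There are no $x<y<z$ with
$$e(x,y)=e(y,z)=a,\qquad e(x,z)=b.$$
So $\kappa$ is constant, and $H$ is a chain or an antichain.

**The failures.** If $H\in\mathcal M$ is infinite, its singletons form an unbounded $H$-computable family of blocks. Since $H$ is good, $c$ contains a copy of every pattern on $H$. In particular, $c$ takes all $k$ colors on $H$, so $\mathsf{STS}^2_k$ fails.

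The stable 2-coloring $\min(c,1)$ likewise contains a copy of every finite 2-coloring on every infinite set in $\mathcal M$. No such set is homogeneous, transitive for the associated tournament, or without a copy of a given $p$. Thus $\mathsf{SRT}^2_2$, $\mathsf{SEM}$ and every $\mathsf{RT}^2_2(p)$ fail in $\mathcal M$. ∎

## References

[AH] F. G. Abramson and L. A. Harrington, *Models without indiscernibles*, J. Symbolic Logic 43 (1978).

[CGHJ] P. A. Cholak, M. Giusto, J. L. Hirst and C. G. Jockusch, *Free sets and reverse mathematics*, in Reverse Mathematics 2001, Lecture Notes in Logic 21 (2005), 104–119.

[CJS] P. A. Cholak, C. G. Jockusch and T. A. Slaman, *On the strength of Ramsey's theorem for pairs*, J. Symbolic Logic 66 (2001), 1–55.

[E] P. Erdős, *Some remarks on the theory of graphs*, Bull. Amer. Math. Soc. 53 (1947).

[HS] D. R. Hirschfeldt and R. A. Shore, *Combinatorial principles weaker than Ramsey's theorem for pairs*, J. Symbolic Logic 72 (2007).

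[JS] C. G. Jockusch and R. I. Soare, *$\Pi^0_1$ classes and degrees of theories*, Trans. Amer. Math. Soc. 173 (1972).

[LHP] Q. Le Houérou and L. Patey, *Ramsey-like theorems for separable permutations*, arXiv:2507.07606.

[LP] L. Liu and L. Patey, *The reverse mathematics of the thin set and Erdős–Moser theorems*, arXiv:2103.07880.

[MP] A. Mimouni and L. Patey, *Ramsey-like theorems and immunities*, arXiv:2508.15597.

[NR] J. Nešetřil and V. Rödl, *Partitions of finite relational and set systems*, J. Combin. Theory Ser. A 22 (1977).

[P] L. Patey, *The weakness of being cohesive, thin or free in reverse mathematics*, arXiv:1502.03709.

[SS] D. Seetapun and T. A. Slaman, *On the strength of Ramsey's theorem*, Notre Dame J. Formal Logic 36 (1995).

[T] H. Towsner, *Constructing sequences one step at a time*, arXiv preprint, September 2016.

[W] W. Wang, *Some logically weak Ramseyan theorems*, arXiv:1303.3331.
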